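\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defs}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lk}{\mathcal{L}_{\kappa,\kappa}}
\newcommand{\Sets}{\mathbf{Set}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\up}[1]{{\textstyle\prod_{#1}}}

\title{MAKKAI DUALITY FOR INFINITARY LOGIC\\ AND ITS LARGE CARDINAL STRENGTH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
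We prove that every coherent, classical or intuitionistic theory in $\Lk$ is recovered, up to $\kappa$-pretopos completion, from its category of models and their $\kappa$-complete ultraproducts if and only if $\kappa$ is strongly compact. For theories of cardinality $\kappa$, reconstruction is much stronger than completeness. If $2^\kappa=\kappa^+$, it is equivalent to the $\kappa^+$-strong compactness of $\kappa$, and a measurable cardinal does not suffice even for the pure theory of equality. Conceptual completeness for these theories is equivalent to weak compactness.
\end{abstract}

\tableofcontents

\section{Introduction}

A completeness theorem says that the models of a theory determine what it proves. One would like them to determine the theory itself, with all its definable sets and functions. In finitary logic this is achieved in two steps. The conceptual completeness theorem of Makkai and Reyes \cite{mr} says that an interpretation which induces an equivalence between categories of models is an equivalence up to pretopos completion. Makkai's duality \cite{makkai87} then rebuilds the pretopos: its objects are the set-valued functors on models that commute coherently with ultraproducts, the \emph{ultrafunctors}. Esp\'indola \cite{esp} developed the categorical logic of $\Lk$ and proved its completeness at weakly and strongly compact cardinals. He ended by asking whether conceptual completeness holds in this setting, and which structure on the category of models recovers the theory, possibly under large cardinal assumptions. We answer both questions.

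The structure is given by the $\kappa$-complete ultraproducts. We show that Makkai's duality holds for all $\kappa$-coherent theories if and only if $\kappa$ is strongly compact (Theorems \ref{main} and \ref{global}). Classical and intuitionistic theories are included through their syntactic categories. One might expect that for theories of cardinality $\kappa$ the same result needs only a measurable cardinal, which provides both completeness and nontrivial ultraproducts. This is false. For regular $\lambda=2^{<\lambda}\geq\kappa$ we prove the implications
$$\kappa \text{ is } 2^\lambda\text{-strongly compact}\ \Longrightarrow\ \text{duality holds at }\lambda\ \Longrightarrow\ \kappa \text{ is } \lambda^+\text{-strongly compact}$$
(Theorem \ref{level}). Here duality at $\lambda$ concerns theories of cardinality at most $\lambda$ and ultrafunctors determined by models of that size. The two bounds coincide when $2^\lambda=\lambda^+$. For $\lambda=\kappa$ the lower bound already follows from duality for the classical theory of equality with no axioms. In contrast, conceptual completeness for theories of cardinality $\kappa$ is equivalent to weak compactness (Theorem \ref{cclevel}). Two statements which in finitary logic are regarded as forms of the same theorem thus lie far apart in the large cardinal hierarchy.

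Makkai treated the infinitary regular fragment in \cite{makkai90}, where products and $\kappa$-filtered colimits are enough. Esp\'indola announced a Stone-type duality and conceptual completeness for $\kappa$-pretoposes in the talks \cite{pssl,ct}. The abstract of \cite{ct} derives them from the fact that a theory becomes of presheaf type once the arity of the logic exceeds the number of axioms, which is proved in detail in \cite{ek}. That mechanism applies to theories with fewer than $\kappa$ axioms, whereas the Morleyization of a full first-order theory has at least $\kappa$. We have not seen proofs of those announcements, and we claim no priority for the positive half of conceptual completeness, whose proof follows \cite{mr}. Kanalas \cite{kanalas} extended to weakly compact $\kappa$ a theorem of Lurie on regular functors and sheaf models.

There are also reconstruction theorems of a topological kind: those of Awodey and Forssell \cite{af}, of Chen \cite{chen} for $\mathcal{L}_{\omega_1,\omega}$, and, for toposes with enough points, those of Saadia \cite{saadia}, Hamad \cite{hamad} and van Gool, Marqu\`es and Tarantino \cite{gmt}. The last three use convergence along arbitrary ultrafilters. This does not give operations on the models of an infinitary theory, since the corresponding ultraproducts need not be models.

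We use Lurie's formulation of ultrafunctors \cite{lurie}. Our proof defines a section of an ultrafunctor on the realizations of a type, and then spreads it to a formula by gluing germs over a space of ultrafilters. The gluing is in the spirit of \cite{lurie} and of the description of \'etale maps in \cite{saadia,gmt}. To obtain the bound $2^\lambda$ we glue over only $\lambda$ models and reach the others through pure embeddings. The lower bound shows that the gluing cannot be avoided: when there are too few ultrafilters, a gap in the subsets of $\lambda$ twists a constant functor into an undefinable ultrafunctor.

The remainder of this section fixes the setting. The second section introduces ultrafunctors and proves that they have local sections. The third contains the duality theorem, its consequences for intuitionistic logic and descent, the lower bounds and conceptual completeness. We end by observing that, unlike in finitary logic, the groupoid of models is not enough.

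\subsection{Compactness properties of $\kappa$}\label{cardinals}

Throughout, $\kappa$ is inaccessible. As in \cite{esp} we allow $\kappa=\omega$, in which case all the compactness hypotheses below are true. The letter $\lambda$ denotes a cardinal with $\lambda=\lambda^{<\kappa}\geq\kappa$. \emph{All ultrafilters are $\kappa$-complete.} We work in ZFC, reading statements about all functors on a large category as schemes.

Let $P_\kappa(Z)$ be the set of subsets of $Z$ of size less than $\kappa$. An ultrafilter on it is \emph{fine} if it contains $\{s: z\in s\}$ for every $z\in Z$. An ultrafilter on a cardinal $\theta$ is \emph{uniform} if all its members have size $\theta$. The cardinal $\kappa$ is \emph{$\theta$-strongly compact} if $P_\kappa(\theta)$ carries a fine ultrafilter, and \emph{strongly compact} if this holds for all $\theta$. We use the following standard consequences of $\theta$-strong compactness (see \cite{kanamori}):

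\begin{enumerate}
\item $P_\kappa(Z)$ carries a fine ultrafilter whenever $|Z|\leq\theta$;
\item every proper $\kappa$-complete filter generated by at most $\theta$ sets extends to an ultrafilter;
\item every regular cardinal in $[\kappa,\theta]$ carries a uniform ultrafilter;
\item $\Lk$ is \emph{$\theta$-compact}: a set of at most $\theta$ sentences has a model if all its subsets of size less than $\kappa$ do.
\end{enumerate}

Strong compactness is equivalent to the extension property for all $\kappa$-complete filters. For inaccessible $\kappa$, weak compactness is equivalent to the $\kappa$-compactness of $\Lk$ and to the tree property. We also need the converse of the third item:

\begin{thm}\label{ketonen}
(Ketonen \cite{ketonen}; see also \cite[\S 7.2]{goldberg}) Let $\theta\geq\kappa$ be regular. If every regular cardinal in $[\kappa,\theta]$ carries a uniform ultrafilter, then $\kappa$ is $\theta$-strongly compact.
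\end{thm}

\subsection{Theories, models and imaginaries}

We identify a theory with its syntactic category. A \emph{$\kappa$-coherent category} \cite{esp} has limits of size less than $\kappa$, pullback-stable images and pullback-stable unions of fewer than $\kappa$ subobjects, and it satisfies transfinite transitivity: transfinite composites of covering families are covering. Ours will be small, and $|\C|$ is the number of arrows of $\C$. A functor is \emph{$\kappa$-coherent} if it preserves those limits, images and unions.

A \emph{model} of $\C$ is a $\kappa$-coherent functor $M:\C\to\Sets$, and a \emph{homomorphism} is a natural transformation. They form the category $\Mod(\C)$. If $B$ is a subobject of $A$, we regard $M(B)$ as a subset of $M(A)$. The size of $M$ is the cardinality of $\coprod_A M(A)$. For the syntactic category of a classical theory, $\Mod(\C)$ consists of the usual models and their $\Lk$-elementary embeddings. For an intuitionistic theory it consists of the models of the $\kappa$-coherent Morleyization, which are the nodes of the canonical Kripke model.

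If $|\C|\leq\lambda$, the models of $\C$ are those of its internal theory, which has at most $\lambda$ axioms. Closing under Skolem functions shows that any $\lambda$ elements of a model lie in a submodel of size at most $\lambda$. We use two results of \cite[\S\S 2.2, 3.1]{esp}: $\kappa$-coherent logic is sound in $\kappa$-coherent categories, and $\kappa$-coherent theories of cardinality less than $\kappa$ are complete for $\Sets$-valued models.

\begin{lemma}\label{sep}
Suppose that $|\C|\leq\lambda$ and $\Lk$ is $\lambda$-compact. If $B\not\leq B'$ are subobjects of $A$, there is a model $M$ of size at most $\lambda$ with $M(B)\not\subseteq M(B')$.
\end{lemma}

\begin{proof}
By soundness, the sequent expressing $B\leq B'$ is not provable in the internal theory. By completeness, it fails in some model of each subtheory of cardinality less than $\kappa$. Add a constant for a counterexample, apply compactness, and pass to a submodel.
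\end{proof}

When the conclusion of the lemma holds, disregarding the size of $M$, we say that $\C$ has \emph{enough models}.

\begin{defs}
An \emph{imaginary} $X$ of $\C$ consists of objects $(A_i)_{i<\gamma}$, where $\gamma<\kappa$, and subobjects $E_{ij}\leq A_i\times A_j$ that satisfy in $\C$ the axioms of an equivalence relation on the formal sum of the $A_i$. Its value in a model is $M(X)=\left(\coprod_i M(A_i)\right)/M(E)$. An arrow $X\to X'$ is a family $R_{ij}\leq A_i\times A'_j$ which, in $\C$, is invariant under $E$ and $E'$, total, and single-valued up to $E'$. The resulting category $\overline{\C}$ is the \emph{$\kappa$-pretopos completion} of $\C$.
\end{defs}

If $\C$ is a \emph{$\kappa$-pretopos}, that is, if it has disjoint coproducts of size less than $\kappa$ and effective equivalence relations, then $\C\simeq\overline{\C}$. A $\kappa$-coherent functor $H:\C\to\D$ induces $\overline{H}:\overline{\C}\to\overline{\D}$, as well as the reduct functor $H^*:\Mod(\D)\to\Mod(\C)$.

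\section{Infinitary ultrafunctors}

\subsection{Ultraproducts and ultrafunctors}

For an ultrafilter $\mu$ on $I$ and sets $X_i$, the ultraproduct $\up{\mu}X_i$ consists of the classes $[x_i]$ of choice functions defined almost everywhere, modulo agreement almost everywhere. It commutes with limits, unions and coproducts of size less than $\kappa$, with images, and with quotients by equivalence relations. Hence ultraproducts of models, computed sort by sort, are models. We write $\delta:M\to M^\mu$ for the diagonal map into an ultrapower.

There are two kinds of canonical maps between ultraproducts. If $\mu$ is principal at $i$, evaluation gives an isomorphism $\varepsilon:\up{\mu}X_j\to X_i$. Next, suppose given an ultrafilter $\mu$ on $T$, ultrafilters $\nu_t$ on sets $I_t$, and maps $k_t:I_t\to K$. Then
$$\zeta=\{J\subseteq K:\{t: k_t^{-1}(J)\in\nu_t\}\in\mu\}$$
is an ultrafilter on $K$, and we have the \emph{Fubini map}
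$$\Delta:\up{\zeta}X_k\to\up{\mu}\up{\nu_t}X_{k_t(i)},\qquad [x_k]\mapsto\big[[x_{k_t(i)}]_i\big]_t .$$
When all the $k_t$ are identities we write $\zeta=\int\nu_t\,d\mu$.

It costs nothing to work in a relative setting, which will give descent. Fix a conservative $\kappa$-coherent functor $H:\C\to\D$ with $|\C|,|\D|\leq\lambda$. Let $\K$ be the category whose objects are the models of $\D$ and whose arrows $N\to N'$ are the homomorphisms $NH\to N'H$. The main case is $H=\mathrm{id}$, where $\K=\Mod(\C)$. In this section and in Section \ref{recon}, ``model'' and ``homomorphism'' refer to $\K$, while sizes and submodels refer to $\D$. We write $N(A)$ for $N(HA)$. Since $H$ is conservative, Lemma \ref{sep} for $\D$ supplies objects of $\K$ separating the subobjects of $\C$.

\begin{defs}
An \emph{ultrafunctor} is a functor $F:\K\to\Sets$ equipped with bijections $\sigma_\mu:F(\up{\mu}N_i)\to\up{\mu}F(N_i)$, natural in the family $(N_i)$, such that $\varepsilon\circ\sigma_\mu=F(\varepsilon)$ for principal $\mu$, and
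$$\big(\up{\mu}\sigma_{\nu_t}\big)\circ\sigma_\mu\circ F(\Delta)=\Delta\circ\sigma_\zeta$$
for every Fubini map. An \emph{ultratransformation} is a natural transformation commuting with the $\sigma_\mu$. They form the category $\Ult(\K,\Sets)$. We call $F$ \emph{$\lambda$-bounded} if each $F(N)$ is the directed colimit of the $F(N_0)$, where $N_0$ ranges over the submodels of $N$ of size at most $\lambda$.
\end{defs}

Ultrafunctors with values in a category of models are defined in the same way. It is equivalent to impose the second axiom only when the $k_t$ are identities, since the other Fubini maps are built from these and $\varepsilon$. For $\kappa=\omega$ we thus have the definition of \cite{lurie}.

Until Section \ref{strength} we identify $F(\up{\mu}N_i)$ with $\up{\mu}F(N_i)$ through $\sigma_\mu$. The axioms then read
$$F(\up{\mu}f_i)=\up{\mu}F(f_i),\qquad F(\varepsilon)=\varepsilon,\qquad F(\Delta)=\Delta .$$
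Taking $K$ and all $I_t$ to be singletons gives $F(\delta)=\delta$. Taking $T$ to be a singleton and $k_t$ an inclusion shows that families need only be specified almost everywhere.

Each imaginary $X$ of $\C$ defines a $\lambda$-bounded ultrafunctor $\ev_X:N\mapsto N(X)$. This gives the evaluation functor $\ev:\overline{\C}\to\Ult(\K,\Sets)$.

\subsection{Diagrams and pure homomorphisms}\label{diagrams}

The \emph{type} $\tp(a)$ of $a\in M(A)$ is the set of subobjects $B\leq A$ with $a\in M(B)$. It is closed under meets of size less than $\kappa$. A \emph{pointed model} $(N,b)$, where $b\in N(A)$, \emph{realizes} a type $p$ if $b\in N(B)$ for all $B\in p$. A homomorphism $e:M\to N$ is \emph{pure} if $e(m)\in N(B)$ implies $m\in M(B)$ for every subobject $B$ in $\C$. Taking $B$ to be a diagonal shows that pure homomorphisms are injective.

For a model $M$, let $Z(M)$ consist of the elements $m\in M(A)$ for $A\in\C$, the arrows of $\C$ and the subobjects in $\C$. Given $s\in P_\kappa(Z(M))$, form the product $\Pi_s$ of the sorts of the elements in $s$, with one coordinate $x_m$ for each such element $m$. Let $L_s\leq\Pi_s$ be defined by the equations $u(x_m)=x_{m'}$, for all $u,m,m'\in s$ with $M(u)(m)=m'$. Let $L'_s\leq\Pi_s$ be the union of the conditions $x_m\in B$, for all $m,B\in s$ with $B$ a subobject of the sort of $m$ and $m\notin M(B)$. The tuple of elements of $s$ lies in $M(L_s)\setminus M(L'_s)$.

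Suppose that $\mu$ is a fine ultrafilter on $P_\kappa(Z(M))$ and that $c_s\in N_s(L_s)$ for almost all $s$. Then
\begin{equation}\label{diag}
M\to\up{\mu}N_s,\qquad m\mapsto[(c_s)_m]
\end{equation}
is a homomorphism. It is pure if $c_s\notin N_s(L'_s)$ for almost all $s$.

\emph{For the rest of this section $\kappa$ is $2^\lambda$-strongly compact.}

\begin{lemma}\label{maps}
Let $M$ have size at most $\lambda$.
\begin{enumerate}[(a)]
\item If $(N,b)$ realizes the type of $a\in M(A)$, there is $f:M\to N^\mu$ with $f(a)=\delta(b)$, for some $\mu$.
\item If $e:M\to N$ is pure and $N$ has size at most $2^\lambda$, there is $f:N\to M^\mu$ with $fe=\delta$, for some $\mu$.
\item There is a set $\mathcal{X}$, independent of $M$, of at most $\lambda$ models of size at most $\lambda$, with the following property. There is a homomorphism $e$ from $M$ to an ultraproduct of members of $\mathcal{X}$ such that $F(e)$ is injective for every ultrafunctor $F$.
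\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $a\in s$, the image of $L_s$ under the projection $x_a$ belongs to $\tp(a)$, so it contains $b$. Choose $c_s\in N(L_s)$ with $(c_s)_a=b$ and use \eqref{diag}.

(b) We use \eqref{diag} for $N$. Project $L_s$ to the coordinates of the form $e(m)$. The image contains the tuple of these elements $e(m)$, so by purity it contains the tuple of the corresponding $m$. Lift the latter to $c_s\in M(L_s)$.

(c) For each pair of subobjects $B\not\leq B'$ in $\C$, put in $\mathcal{X}$ a model of size at most $\lambda$ separating them. As $L_s\not\leq L'_s$, we can choose $N_s\in\mathcal{X}$ and $c_s\in N_s(L_s)\setminus N_s(L'_s)$. Then \eqref{diag} is a pure homomorphism $e$. Its index set has size at most $\lambda$, so its codomain has size at most $2^\lambda$. With $f$ as in (b), the composite $F(f)F(e)=\delta$ is injective.
\end{proof}

The sets $\{B'\in p:B'\leq B\}$, for $B$ in a type $p$, generate a proper $\kappa$-complete filter on $p$. We call an ultrafilter extending it \emph{decreasing}. If $b_B\in N_B(B)$ for each $B\in p$, the ultraproduct of the $(N_B,b_B)$ by a decreasing ultrafilter realizes $p$.

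\subsection{Local sections}

Fix an ultrafunctor $F$, a model $M$ of size at most $\lambda$ and an element $x\in F(M)$. Our aim is to find an ultratransformation $\ev_B\to F$ with $x$ in its image. We first construct it on a type.

\begin{lemma}\label{value}
There are an element $a\in M(A)$, with type $p$, and elements $h(N,b)\in F(N)$ for all $(N,b)$ realizing $p$, such that:
\begin{enumerate}[(i)]
\item $h(M,a)=x$;
\item $F(e)h(N,b)=h(N',e(b))$ for every $e:N\to N'$;
\item $h(\up{\mu}N_t,[b_t])=[h(N_t,b_t)]$ whenever all the $(N_t,b_t)$ realize $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that for some $a\in M(A)$,
\begin{equation}\label{support}
f(a)=g(a)\ \Longrightarrow\ F(f)x=F(g)x\qquad\text{for all } f,g:M\to N .
\end{equation}
Fewer than $\kappa$ elements of $M$ form a single element of a product. So if the claim fails, for each $s\in P_\kappa(Z(M))$ there are $f_s,g_s:M\to N_s$ which agree on the elements in $s$ and satisfy $F(f_s)x\neq F(g_s)x$. For fine $\mu$ we have $(\up{\mu}f_s)\delta=(\up{\mu}g_s)\delta$. Applying $F$ gives $[F(f_s)x]=[F(g_s)x]$, a contradiction.

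Let $(N,b)$ realize $p=\tp(a)$. Take $f_0:M\to N^\mu$ with $f_0(a)=\delta(b)$, and write $F(f_0)x=[v_i]$. The maps $\delta_{N^\mu}$ and $(\delta_N)^\mu$ from $N^\mu$ to $(N^\mu)^\mu$ agree on $\delta(b)$. By \eqref{support}, their images under $F$ agree on $[v_i]$. This says that $[v_i]=\delta(v_j)$ for almost all $j$. Hence $F(f_0)x=\delta(v)$ for some $v\in F(N)$, and we put $h(N,b)=v$.

This element has the property that
\begin{equation}\label{char}
F(e)h(N,b)=F(f)x\quad\text{whenever } e:N\to N',\ f:M\to N',\ e(b)=f(a).
\end{equation}
Indeed, $e^\mu f_0$ and $\delta f$ agree on $a$, so $\delta(F(e)v)=\delta(F(f)x)$ by \eqref{support}. The instance $(e,f)=(\delta,f_0)$ shows that \eqref{char} determines $h(N,b)$. Now (i) is the instance $e=f=\mathrm{id}$ of \eqref{char}, and (ii) holds because $F(e)h(N,b)$ satisfies \eqref{char} for $(N',e(b))$.

For (iii), choose $f_t:M\to N_t^{\nu_t}$ with $f_t(a)=\delta(b_t)$. Apply \eqref{char} to $e=\up{\mu}\delta$ and $f=(\up{\mu}f_t)\delta$:
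$$F(e)h(\up{\mu}N_t,[b_t])=[F(f_t)x]=[\delta(h(N_t,b_t))]=F(e)[h(N_t,b_t)].$$
Since $F(e)=\up{\mu}\delta$ is injective, (iii) follows.
\end{proof}

Let $(N_k,b_k)_{k\in K}$ list all pointed models with $N_k\in\mathcal{X}$ and $b_k\in N_k(A)$, so that $|K|\leq\lambda$. Put $K_B=\{k:b_k\in N_k(B)\}$. Call an ultrafilter $\zeta$ on $K$ \emph{convergent} if it contains $K_B$ for every $B\in p$. In that case its ultraproduct realizes $p$, and we obtain a germ
$$h_\zeta=h(\up{\zeta}N_k,[b_k])\in\up{\zeta}F(N_k).$$

\begin{lemma}\label{glue}
There is a partial function $y$ on $K$, with $y(k)\in F(N_k)$, which represents $h_\zeta$ for every convergent $\zeta$.
\end{lemma}

\begin{proof}
For each convergent $\zeta$ choose a representative $y^\zeta$ of $h_\zeta$. We claim that there is $Y_\zeta\in\zeta$, contained in the domain of $y^\zeta$, such that $y^\zeta$ represents $h_{\nu}$ for every convergent $\nu$ containing $Y_\zeta$.

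Suppose not. For each $s\in P_\kappa(\zeta)$ choose a convergent $\nu_s$ which contains $\mathrm{dom}(y^\zeta)\cap\bigcap s$ and satisfies $[y^\zeta]_{\nu_s}\neq h_{\nu_s}$. As $|\zeta|\leq 2^\lambda$, there is a fine ultrafilter $\mu$ on $P_\kappa(\zeta)$, and $\int\nu_s\,d\mu=\zeta$. The Fubini map $\Delta:\up{\zeta}N_k\to\up{\mu}\up{\nu_s}N_k$ preserves the distinguished elements. By (ii) and (iii) of Lemma \ref{value},
$$[h_{\nu_s}]_s=F(\Delta)h_\zeta=\Delta[y^\zeta]=\big[[y^\zeta]_{\nu_s}\big]_s .$$
This contradicts the choice of the $\nu_s$ and proves the claim.

No ultrafilter contains all the sets $K_B$, for $B\in p$, together with all the sets $K\setminus Y_\zeta$. There are at most $2^\lambda$ such sets, so fewer than $\kappa$ of them have empty intersection. Thus $K_B\subseteq\bigcup_{j<\gamma}Y_{\zeta_j}$ for some $B\in p$ and $\gamma<\kappa$. For $k\in K_B$, put $y(k)=y^{\zeta_j}(k)$, where $j$ is least with $k\in Y_{\zeta_j}$. This splits $K_B$ into fewer than $\kappa$ pieces. A convergent $\nu$ contains one of them, say the $j$-th, and then $[y]_\nu=[y^{\zeta_j}]_\nu=h_\nu$.
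\end{proof}

Let $\K_\lambda$ be a set of models of size at most $\lambda$ which contains $M$ and a copy of every such model. For each pointed model $(N,b)$ with $N\in\K_\lambda$, fix a homomorphism $e$ as in Lemma \ref{maps}(c). We can write it as
$$e:N\to\up{\nu}N_{k(i)},\qquad e(b)=[b_{k(i)}],$$
for some map $k$ from the index set to $K$. Let $w(N,b)$ be the element of $F(N)$, if there is one, such that $F(e)w(N,b)=[y(k(i))]$. This includes the requirement that $y(k(i))$ be defined for almost all $i$. The element is unique because $F(e)$ is injective.

\begin{lemma}\label{germ}
Let $(N_t,b_t)$ be pointed models with $N_t\in\K_\lambda$, whose ultraproduct by some $\mu$ realizes $p$. Then $w(N_t,b_t)$ is defined for almost all $t$, and
$$h(\up{\mu}N_t,[b_t])=[w(N_t,b_t)].$$
\end{lemma}

\begin{proof}
Write the left side as $[v_t]$. Let $e_t,\nu_t,k_t$ be the data fixed for $(N_t,b_t)$, and let $\zeta$ be the ultrafilter on $K$ that they determine together with $\mu$. For $B\in p$ we have $b_t\in N_t(B)$ for almost all $t$, and for these $t$ we have $k_t^{-1}(K_B)\in\nu_t$. So $\zeta$ is convergent. The two maps
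$$\up{\mu}N_t\xrightarrow{\ \prod_\mu e_t\ }\up{\mu}\up{\nu_t}N_{k_t(i)}\xleftarrow{\ \Delta\ }\up{\zeta}N_k$$
send the distinguished elements to the same element. By Lemma \ref{value}(ii) and Lemma \ref{glue},
$$[F(e_t)v_t]=F(\Delta)h_\zeta=\big[[y(k_t(i))]_i\big]_t .$$
Hence $v_t=w(N_t,b_t)$ for almost all $t$.
\end{proof}

\begin{proposition}\label{section}
There are $B\in p$ and an ultratransformation $\tau:\ev_B\to F$ with $\tau_M(a)=x$.
\end{proposition}

\begin{proof}
Call $B\in p$ \emph{good} if the following hold for all $N\in\K_\lambda$ and $b\in N(B)$:
\begin{enumerate}
\item $w(N,b)$ is defined;
\item if $e:N\to\up{\nu}N_i$, where $N_i\in\K_\lambda$, and $e(b)=[b_i]$, then $w(N_i,b_i)$ is defined for almost all $i$ and $F(e)w(N,b)=[w(N_i,b_i)]$.
\end{enumerate}

Suppose that no $B$ is good. Choose counterexamples $(N_B,b_B)$ and a decreasing ultrafilter $\mu$ on $p$. By Lemma \ref{germ}, the first clause holds for almost all $B$. So for almost all $B$ the second fails for some $e_B:N_B\to\up{\nu_B}N_{B,i}$, with $e_B(b_B)=[b_{B,i}]$. Let $\zeta$ be the ultrafilter determined by $\mu$ and the $\nu_B$ on the disjoint union of the index sets. The $\zeta$-ultraproduct of the $(N_{B,i},b_{B,i})$ realizes $p$, and we have maps of pointed models
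$$\up{\mu}N_B\xrightarrow{\ \prod_\mu e_B\ }\up{\mu}\up{\nu_B}N_{B,i}\xleftarrow{\ \Delta\ }\up{\zeta}N_{B,i}.$$
Compute $h$ at the middle model from both ends, using Lemma \ref{germ} and Lemma \ref{value}(ii). We get
$$[F(e_B)w(N_B,b_B)]_B=\big[[w(N_{B,i},b_{B,i})]_i\big]_B ,$$
contrary to the choice of the $e_B$.

Fix a good $B$. Taking $\nu$ principal shows that, on $B$, the function $w$ commutes with homomorphisms between members of $\K_\lambda$. For an arbitrary $N$ and $b\in N(B)$, choose $N_0\in\K_\lambda$, $b_0\in N_0(B)$ and $e:N_0\to N$ with $e(b_0)=b$. Put
$$\tau_N(b)=F(e)w(N_0,b_0).$$
Any two choices factor through a common submodel of $N$ of size at most $\lambda$, so $\tau$ is well defined. It is natural by construction. Lemma \ref{germ} for a principal ultrafilter gives $\tau_M(a)=h(M,a)=x$.

Finally, let $N=\up{\nu}N_i$ and $b=[b_i]$, with $e,N_0,b_0$ as above. Choose a representing function for each of the at most $\lambda$ elements in the image of $e$. Their values at $i$ lie in a submodel $N'_i$ of $N_i$ of size at most $\lambda$, which we may identify with a member of $\K_\lambda$. Then $e$ factors through $\up{\nu}N'_i$, and the second clause gives $\tau_N(b)=[\tau_{N_i}(b_i)]$. So $\tau$ is an ultratransformation.
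\end{proof}

\section{Duality}

\subsection{The reconstruction theorem}\label{recon}

We keep $H:\C\to\D$ and $\K$ as above. In the next two lemmas $F$ is an ultrafunctor, and we assume one of the following:
\begin{enumerate}
\item $\kappa$ is $2^\lambda$-strongly compact and $F$ is $\lambda$-bounded;
\item $\kappa$ is strongly compact.
\end{enumerate}
When dealing with an element of $F(M)$, or an equation between two such elements, we may suppose that $M$ has size at most $\lambda$. In the first case we pass to a submodel, and in the second we enlarge $\lambda$ for that argument.

Call an ultratransformation $\ev_A\to F$, with $A\in\C$, a \emph{section}. By Proposition \ref{section}, every element of every $F(M)$ is in the image of a section. A section is determined by its components at $\K_\lambda$, so the sections form a set.

\begin{lemma}\label{kernel}
For sections $\tau:\ev_A\to F$ and $\tau':\ev_{A'}\to F$ there is a subobject $E\leq A\times A'$ such that, for every $N$,
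$$N(E)=\{(a,a'):\tau_N(a)=\tau'_N(a')\}.$$
\end{lemma}

\begin{proof}
Call the right side $G(N)$. It is preserved by homomorphisms, and $[c_i]\in G(\up{\mu}N_i)$ if and only if $c_i\in G(N_i)$ for almost all $i$. Let $S$ be the set of subobjects $B\leq A\times A'$ with $N(B)\subseteq G(N)$ for all $N$.

We show that each $c\in G(M)$ lies in a member of $S$. We may suppose that $M$ has size at most $\lambda$. If $\tp(c)$ misses $S$, choose $c_B\in N_B(B)\setminus G(N_B)$ for every $B\in\tp(c)$. The ultraproduct $(N,c^*)$ by a decreasing ultrafilter realizes $\tp(c)$, and $c^*\notin G(N)$. By Lemma \ref{maps}(a), some homomorphism $M\to N^\mu$ sends $c$ to $\delta(c^*)$. Then $\delta(c^*)\in G(N^\mu)$, so $c^*\in G(N)$, a contradiction.

If no $s\in P_\kappa(S)$ covered $G$, we could choose for each $s$ an element of some $G(N_s)$ outside $\bigvee s$. Their ultraproduct by a fine ultrafilter would be an element of $G$ lying in no member of $S$. So we can take $E=\bigvee s$ for some $s$.
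\end{proof}

\begin{lemma}\label{cover}
There are fewer than $\kappa$ sections which are jointly surjective at every model.
\end{lemma}

\begin{proof}
We first show that $\lambda$ sections suffice. Otherwise, choose recursively for $\alpha<\lambda^+$ an element $x_\alpha\in F(N_\alpha)$ and a section $\tau_\alpha$, so that $x_\alpha$ is in the image of $\tau_\alpha$ but in the image of no earlier $\tau_\beta$. Let $\mu$ be a uniform ultrafilter on $\lambda^+$. The element $[x_\alpha]\in F(\up{\mu}N_\alpha)$ is in the image of a section $\tau:\ev_A\to F$. Hence $x_\alpha=\tau(b_\alpha)$, with $b_\alpha\in N_\alpha(A)$, for $\lambda^+$ many $\alpha$.

Apply Lemma \ref{kernel} to $\tau$ and $\tau_\alpha$, and project to $A$. This gives a subobject $B_\alpha\leq A$ defining, in every model, the set of $b$ such that $\tau(b)$ is in the image of $\tau_\alpha$. In particular $b_\alpha\in N_\alpha(B_\alpha)$. As $A$ has at most $\lambda$ subobjects, $B_\beta=B_\alpha$ for two of these indices $\beta<\alpha$. Then $x_\alpha$ is in the image of $\tau_\beta$, a contradiction.

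So let $S$ be a jointly surjective set of at most $\lambda$ sections. If each $s\in P_\kappa(S)$ missed some $x_s\in F(N_s)$, the class $[x_s]$ modulo a fine ultrafilter would be missed by all of $S$.
\end{proof}

\begin{thm}\label{main}
If $\kappa$ is $2^\lambda$-strongly compact, $\ev$ is an equivalence between $\overline{\C}$ and the category of $\lambda$-bounded ultrafunctors $\K\to\Sets$. If $\kappa$ is strongly compact, it is an equivalence
$$\overline{\C}\simeq\Ult(\K,\Sets).$$
In particular, if $\kappa$ is strongly compact, then $\C\simeq\Ult(\Mod(\C),\Sets)$ for every small $\kappa$-pretopos $\C$.
\end{thm}

\begin{proof}
Given $F$, take sections $\tau_i:\ev_{A_i}\to F$, $i<\gamma$, from Lemma \ref{cover}. Let $E_{ij}$ be given by Lemma \ref{kernel} for $\tau_i$ and $\tau_j$. The $E_{ij}$ form an equivalence relation in every model, and hence in $\C$, because the models separate subobjects. So they define an imaginary $X$. The $\tau_i$ induce a bijective ultratransformation $\ev_X\to F$.

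Now let $\phi:\ev_X\to\ev_{X'}$ be an ultratransformation, and let $q_i$ and $q'_j$ be the canonical sections of $\ev_X$ and $\ev_{X'}$. Lemma \ref{kernel} for $\phi q_i$ and $q'_j$ gives subobjects $R_{ij}\leq A_i\times A'_j$ defining the graph of $\phi$ in every model. By separation, $R$ is an arrow $X\to X'$, and it is the only one that induces $\phi$.
\end{proof}

\subsection{Interpretations, intuitionistic theories and descent}

In this subsection $\kappa$ is strongly compact. The theorem extends from theories to interpretations.

\begin{cor}\label{functors}
For small $\kappa$-pretoposes $\C$ and $\D$, the assignment $H\mapsto H^*$ is an equivalence between the category of $\kappa$-coherent functors $\C\to\D$ and that of ultrafunctors $\Mod(\D)\to\Mod(\C)$.
\end{cor}

\begin{proof}
Such an ultrafunctor is the same as a functor $\C\to\Ult(\Mod(\D),\Sets)$ whose evaluation at every $N$ is a model of $\C$. By Theorem \ref{main}, these correspond to functors $H:\C\to\D$ with $NH$ a model for every $N$. The models of $\D$ preserve the $\kappa$-coherent structure and, by Lemma \ref{sep}, jointly reflect isomorphisms. So this condition says exactly that $H$ is $\kappa$-coherent.
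\end{proof}

The syntactic category of an intuitionistic theory is \emph{$\kappa$-Heyting}: pullback of subobjects along each arrow $u$ has a right adjoint $\forall_u$. Interpretations of such theories must preserve $\forall$, and this too can be read off from the models. Note that purity depends only on the category and its ultraproducts. By Lemma \ref{maps}(b), a homomorphism $e$ is pure if and only if some diagonal $\delta$ factors as $fe$.

\begin{cor}
A $\kappa$-coherent functor $H:\C\to\D$ between small $\kappa$-Heyting categories preserves universal quantification if and only if $H^*$ has the following property. For every model $N$ of $\D$ and every $f:NH\to M$ in $\Mod(\C)$, there are $g:N\to N'$ in $\Mod(\D)$ and a pure $e:M\to N'H$ with $ef=gH$.
\end{cor}

\begin{proof}
Suppose that $H$ preserves $\forall$. Consider the internal theory of $\D$ together with the positive diagrams of $N$ and $M$, the sentences $m\notin HB$ for $m\notin M(B)$, and the equations $n=f(n)$ for the elements $n$ of $NH$. A model of it provides $N'$, $g$ and $e$.

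Take fewer than $\kappa$ of these sentences. The elements $n$ in the chosen equations form a tuple $\bar n\in N(HA)$. Projecting the chosen part of the diagram of $N$ gives a subobject $S\leq HA$ containing $\bar n$. The sentences about $M$ are accounted for by some $L_s$ and $L'_s$, where $s$ contains the $f(n)$. Let $u:\Pi_s\to A$ select the coordinates $x_{f(n)}$.

If the chosen sentences had no model, Lemma \ref{sep} would give $(Hu)^{-1}S\wedge HL_s\leq HL'_s$, that is, $S\leq H(\forall_u(L_s\to L'_s))$. Then $f(\bar n)\in M(\forall_u(L_s\to L'_s))$. This is impossible, since the tuple of elements of $s$ lies over $f(\bar n)$ and belongs to $M(L_s)\setminus M(L'_s)$. Now apply compactness.

Conversely, let $u:A'\to A$ and $B\leq A'$. We always have $H(\forall_uB)\leq\forall_{Hu}HB$. Suppose that some $n\in N(\forall_{Hu}HB)$ is not in $NH(\forall_uB)$. The infinitary Joyal theorem \cite[\S 3.2]{esp} says that evaluation $\C\to\Sets^{\Mod(\C)}$ preserves $\forall$. So there are $f:NH\to M$ and $m\in M(A')\setminus M(B)$ lying over $f(n)$. Take $g$ and $e$ as in the statement. Then $e(m)$ lies over $g(n)\in N'(\forall_{Hu}HB)$, so $e(m)\in N'(HB)$, contrary to purity. Lemma \ref{sep} now gives the other inequality.
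\end{proof}

The relative form of Theorem \ref{main} gives an infinitary, semantic form of Zawadowski's descent theorem \cite{zawadowski}.

\begin{cor}
Let $H:\C\to\D$ be conservative and let $Y$ be an imaginary of $\D$. Suppose that the action of $\D$-homomorphisms on the sets $N(Y)$ is extended to a functorial action of all homomorphisms $NH\to N'H$, compatibly with ultraproducts. Then $Y\cong\overline{H}X$ for an imaginary $X$ of $\C$ inducing that action, and $X$ is unique up to isomorphism.
\end{cor}

\begin{proof}
The data form an ultrafunctor on $\K$, which is isomorphic to $\ev_X$ for an essentially unique $X$. Restricting to $\Mod(\D)$ gives $\ev_{\overline{H}X}\cong\ev_Y$, and $\ev$ is full and faithful on $\overline{\D}$.
\end{proof}

\subsection{The strength of duality}\label{strength}

\begin{defs}
We say that \emph{duality holds at $\lambda$} if, for every $\kappa$-coherent category $\C$ with $|\C|\leq\lambda$, the functor $\ev$ is an equivalence between $\overline{\C}$ and the category of $\lambda$-bounded ultrafunctors on $\Mod(\C)$.
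\end{defs}

A \emph{$\kappa$-algebra of sets} is a field of sets closed under unions of size less than $\kappa$. As a poset it is a $\kappa$-coherent category with enough models. Transfinite transitivity holds because each point of the set at the root of a proper tree lies in all the sets along some branch. A model $M$ is determined, up to unique isomorphism, by the ultrafilter $u(M)=\{b:M(b)\neq\emptyset\}$ of the algebra. Models related by a homomorphism have the same ultrafilter.

For regular $\theta\geq\kappa$, let $\B_\theta$ be the algebra of bounded subsets of $\theta$ and their complements. It has cardinality $2^{<\theta}$. One of its ultrafilters, which we call $\infty$, consists of the cobounded sets. Every other one, $u$, contains a bounded set, and so has a unique extension $r(u)$ to an ultrafilter on $\theta$. These extensions are exactly the non-uniform ultrafilters on $\theta$.

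\begin{lemma}\label{first}
If $\theta$ carries no uniform ultrafilter, there is an ultrafunctor on $\Mod(\B_\theta)$ which is not isomorphic to any $\ev_X$.
\end{lemma}

\begin{proof}
Let $F(M)$ be a singleton if $u(M)=\infty$, and empty otherwise. If $u(M_t)=\infty$ for almost all $t$, then $u(\up{\mu}M_t)=\infty$. If $u(M_t)\neq\infty$ for almost all $t$, the ultrafilter $\int r(u(M_t))\,d\mu$ extends $u(\up{\mu}M_t)$. It is not uniform, so $u(\up{\mu}M_t)\neq\infty$. Hence $F$ is an ultrafunctor.

If $F\cong\ev_X$, there is a section $\ev_b\to F$ with $b$ cobounded. But $F$ is empty at the principal ultrafilters containing $b$.
\end{proof}

To go one cardinal beyond the size of the theory we use a gap, constructed in the manner of Hausdorff and Luzin. Write $U\subseteq^*V$ for $|U\setminus V|<\lambda$.

\begin{lemma}\label{gap}
For regular $\lambda$ there are subsets $U_\alpha,V_\alpha$ of $\lambda$, for $\alpha<\lambda^+$, such that:
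\begin{enumerate}[(i)]
\item $U_\alpha\subseteq^*U_\beta$ for $\alpha<\beta$;
\item $|V_\beta|=\lambda$ and $|U_\alpha\cap V_\beta|<\lambda$ for all $\alpha,\beta$;
\item there is no $Y$ with $U_\alpha\subseteq^*Y$ and $|V_\alpha\cap Y|<\lambda$ for all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\lambda\times\lambda$, and let $W_i$ be the union of the columns with index less than $i$. Each $U_\alpha$ will meet every column in fewer than $\lambda$ points. The $V_\alpha$ will be graphs of functions $\lambda\to\lambda$, any two of which have fewer than $\lambda$ points in common.

At stage $\beta$, enumerate $\beta$ without repetition as $(\alpha_i)_{i<|\beta|}$. Choose points $p_i\in V_{\alpha_i}\setminus(W_i\cup\bigcup_{l<i}V_{\alpha_l})$, and put
$$U_\beta=\{p_i:i<|\beta|\}\ \cup\ \bigcup_{i<|\beta|}\Big(U_{\alpha_i}\setminus\big(W_i\cup\bigcup_{l\leq i}V_{\alpha_l}\big)\Big).$$
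Only indices $i\leq c$ contribute to column $c$, so $U_\beta$ meets it in fewer than $\lambda$ points. By the induction hypothesis and the regularity of $\lambda$, we have $U_{\alpha_i}\subseteq^*U_\beta$. Also $U_\beta\cap V_{\alpha_l}$ is contained in $\{p_i:i\leq l\}\cup\bigcup_{i<l}(U_{\alpha_i}\cap V_{\alpha_l})$, which has size less than $\lambda$. Let $V_\beta$ pick from each column $c$ a point outside $U_\beta$ and outside the $V_{\alpha_i}$ with $i\leq c$. This preserves the induction hypothesis and gives (i) and (ii).

Suppose that $Y$ violates (iii). Then there are $\xi<\lambda$ and a set $S$ of $\lambda^+$ indices $\alpha$ for which $U_\alpha\setminus Y$ and $V_\alpha\cap Y$ lie in $W_\xi$. Take $\beta\in S$ with $|S\cap\beta|=\lambda$. We have $U_\beta\cap V_\alpha\subseteq W_\xi$ for all $\alpha\in S$. But some $\alpha\in S\cap\beta$ is enumerated at stage $\beta$ as $\alpha_i$ with $i\geq\xi$, and then $p_i\in(U_\beta\cap V_\alpha)\setminus W_\xi$.
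\end{proof}

\begin{proposition}\label{twist}
Let $\lambda$ be regular. If $\lambda$ carries a uniform ultrafilter and $\lambda^+$ does not, there is an ultrafunctor on $\Mod(\B_\lambda)$, with constant underlying functor $\mathbb{Z}/2$, which is not isomorphic to any $\ev_X$.
\end{proposition}

\begin{proof}
For an ultrafilter $\zeta$ on $\lambda$, put $\chi(\zeta)=1$ if $\zeta$ is uniform and contains some $U_\alpha$, and $\chi(\zeta)=0$ otherwise. If almost all the $\zeta_t$ are uniform, then
\begin{equation}\label{cont}
\chi\Big(\int\zeta_t\,d\mu\Big)=\lim\nolimits_\mu\chi(\zeta_t),
\end{equation}
where $\lim_\mu$ denotes the value taken almost everywhere. This is clear if that value is $0$. If it is $1$, choose $U_{\alpha_t}\in\zeta_t$ for almost all $t$. The image of $\mu$ under $t\mapsto\alpha_t$ is not uniform on $\lambda^+$, so almost all the $\alpha_t$ lie below a single $\alpha$. By Lemma \ref{gap}(i), $U_\alpha\in\zeta_t$ for almost all $t$, which gives \eqref{cont}.

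Every subset of $\lambda$ of size $\lambda$ belongs to a uniform ultrafilter. Let $r(\infty)$ be one containing $V_0$. Now $r(u)$ extends $u$, and $\chi(r(u))=0$, for every ultrafilter $u$ of $\B_\lambda$. Let $F$ be the constant functor $\mathbb{Z}/2$, and identify each $\up{\mu}\mathbb{Z}/2$ with $\mathbb{Z}/2$. For a family $(M_t)$ define
$$\sigma_\mu(x)=x+\chi\Big(\int r(u(M_t))\,d\mu\Big).$$
This is natural in the family, and it is the identity when $\mu$ is principal.

For the Fubini axiom, take data $\mu,\nu_t,k_t$, with associated ultrafilter $\zeta$, and a family $(M_k)$. Put
$$\zeta_t=\int r(u(M_{k_t(i)}))\,d\nu_t,\qquad v_t=\zeta_t\cap\B_\lambda=u\big(\up{\nu_t}M_{k_t(i)}\big).$$
Since $\int r(u(M_k))\,d\zeta=\int\zeta_t\,d\mu$, the axiom reads
$$\lim\nolimits_\mu\chi(\zeta_t)+\chi\Big(\int r(v_t)\,d\mu\Big)=\chi\Big(\int\zeta_t\,d\mu\Big).$$
If almost all the $\zeta_t$ are non-uniform, the first term vanishes and $r(v_t)=\zeta_t$ almost everywhere, so the equation holds. If almost all are uniform, the second term is $\chi(r(\infty))=0$, and the equation is \eqref{cont}. Thus $F$ is an ultrafunctor.

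Suppose that $F\cong\ev_X$. Then there is a section $\tau:\ev_b\to F$ with $b$ cobounded. Let $y_\infty$ be its value at $\infty$, and let $y_i$ be its value at the principal ultrafilter at $i\in b$. The ultraproduct of these principal models by a uniform $\zeta$ has ultrafilter $\infty$. As $\tau$ commutes with $\sigma_\zeta$,
\begin{equation}\label{cob}
y_\infty+\chi(\zeta)=\lim\nolimits_\zeta y_i .
\end{equation}
So the set $Y=\{i\in b:y_i\neq y_\infty\}$ belongs to a uniform $\zeta$ exactly when $\chi(\zeta)=1$. Consequently no uniform ultrafilter contains $U_\alpha\setminus Y$. By Lemma \ref{gap}(ii), none contains $V_\alpha\cap Y$ either. All these sets therefore have size less than $\lambda$, contrary to Lemma \ref{gap}(iii).
\end{proof}

\begin{thm}\label{level}
Let $\lambda\geq\kappa$ be regular with $2^{<\lambda}=\lambda$. If $\kappa$ is $2^\lambda$-strongly compact, duality holds at $\lambda$. If duality holds at $\lambda$, then $\kappa$ is $\lambda^+$-strongly compact. In particular, if $2^\kappa=\kappa^+$, duality holds at $\kappa$ if and only if $\kappa$ is $\kappa^+$-strongly compact.
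\end{thm}

\begin{proof}
The first assertion is Theorem \ref{main}. For regular $\theta\in[\kappa,\lambda]$, the algebra $\B_\theta$ and all its models have size at most $\lambda$, so every ultrafunctor on $\Mod(\B_\theta)$ is $\lambda$-bounded. If duality holds at $\lambda$, then by Lemma \ref{first} each such $\theta$ carries a uniform ultrafilter. By Proposition \ref{twist}, so does $\lambda^+$. Apply Theorem \ref{ketonen}.
\end{proof}

The obstruction is present in the simplest first-order theory.

\begin{cor}\label{equality}
Let $\C$ be the syntactic category of classical $\Lk$ with equality, no other symbols and no axioms. If every $\kappa$-bounded ultrafunctor on $\Mod(\C)$ is isomorphic to some $\ev_X$, then $\kappa$ is $\kappa^+$-strongly compact.
\end{cor}

\begin{proof}
The models are sets, and here we speak of their ordinary cardinality. List the cardinalities of models below $\kappa$ increasingly as $(\gamma_i)_{i<\kappa}$. Each is expressed by a sentence. Let $u(M)$ be the principal ultrafilter of $\B_\kappa$ at $i$ if $|M|=\gamma_i$, and let it be $\infty$ if $|M|\geq\kappa$. This assignment is invariant under elementary embeddings and commutes with ultraproducts.

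Suppose that $\kappa$ is not $\kappa^+$-strongly compact. By Theorem \ref{ketonen}, the formulas of either Lemma \ref{first} or Proposition \ref{twist} define an ultrafunctor $F$ on $\Mod(\C)$, and it is $\kappa$-bounded. If $F\cong\ev_X$, there is a section $\tau:\ev_\varphi\to F$, where the formula $\varphi$ holds of a tuple $a$ in the set $\kappa$. By back-and-forth, there is a cobounded $b\subseteq\kappa$ such that, for $i\in b$, the formula $\varphi$ holds in $\gamma_i$ of a tuple $a_i$ with the same equalities as $a$. In the case of Lemma \ref{first} this is absurd, since $F(\gamma_i)$ is empty.

In the other case, injections between sets of size at least $\kappa$ are elementary. So for uniform $\zeta$ there is a homomorphism $(\kappa,a)\to(\up{\zeta}\gamma_i,[a_i])$. Hence \eqref{cob} holds with $y_\infty=\tau(a)$ and $y_i=\tau(a_i)$, and we reach the same contradiction as before.
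\end{proof}

\begin{rmk}
In the canonical inner model $L[U]$ for a measurable cardinal $\kappa$, every nonprincipal ultrafilter is isomorphic to a finite power of $U$ \cite{kunen}, so none is uniform on $\kappa^+$. Thus a measurable cardinal does not suffice for the duality, even for the theory of equality.
\end{rmk}

\begin{rmk}
The construction also says something about finitary logic. For $\kappa=\lambda=\omega$, equation \eqref{cont} holds whenever $\mu$ lives on a countable set. So there is a countable propositional theory, and an undefinable functor on its models, satisfying all the ultrafunctor axioms for countable index sets. Uncountable index sets are needed in Makkai's theorem even for countable theories.
\end{rmk}

\subsection{Conceptual completeness}

Conceptual completeness involves no gluing, and compactness of the logic is enough for it. The argument is that of \cite{mr}, carried out for $\Lk$.

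\begin{proposition}\label{cc}
Suppose that $\Lk$ is $\lambda$-compact, and let $H:\C\to\D$ be $\kappa$-coherent with $|\C|,|\D|\leq\lambda$. If $H^*$ is an equivalence, so is $\overline{H}$.
\end{proposition}

\begin{proof}
By Lemma \ref{sep} and the essential surjectivity of $H^*$, the functor $H$ reflects the order of subobjects.

We show next that every subobject $S\leq HA$ has the form $HB$. Let $a\in N(S)$, where $N$ has size at most $\lambda$, and suppose that $HB\not\leq S$ for every $B\leq A$ with $a\in N(HB)$. Consider the internal theory of $\D$ with the positive diagram of $NH$ and the sentence $a\notin S$. Fewer than $\kappa$ sentences of the diagram are accounted for by some $L_s$ with $a\in s$. Its image $B$ in $A$ contains $a$, so some model of $\D$ has an element of $HB$ outside $S$, and this element lifts to $HL_s$. By compactness there is $f:NH\to N'H$ with $f(a)\notin N'(S)$. This is impossible, since $H^*$ is full. So the subobjects $HB\leq S$ cover $S$ in every model. By compactness fewer than $\kappa$ of them do, and their union is $S$ by Lemma \ref{sep}.

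Now let $Y\in\D$ and $y\in N(Y)$, where $N$ has size at most $\lambda$. We claim that $(a,y)\in N(R)$ for some $a\in N(HA)$ and some relation $R\leq HA\times Y$ which is the graph of a partial map from $HA$ to $Y$. Suppose not. Consider the internal theory of $\D$ with two copies of the positive diagram of $N$, identified on the elements of $NH$, and with the sentence saying that the two copies of $y$ differ.

Given $L_s$ for $N$ with $y\in s$, project it to the coordinates in $NH$ and to $x_y$. The image $R\leq HA\times Y$ is not single-valued. So in some model it contains pairs $(a',y_1)$ and $(a',y_2)$ with $y_1\neq y_2$, and both lift to $L_s$. By compactness there are two homomorphisms $N\to N'$ which agree on $NH$ and differ on $y$. This contradicts the faithfulness of $H^*$ and proves the claim. By compactness and Lemma \ref{sep} again, $Y$ is covered by fewer than $\kappa$ partial maps of this kind. Their domains have the form $HB$ by the previous paragraph.

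Relations between objects in the image of $H$ therefore come from unique relations in $\C$, and they satisfy the same inclusions. Hence $\overline{H}$ is full and faithful. Given an imaginary of $\D$, cover its objects by objects of the form $HB$ and pull back its equivalence relation. The result is an isomorphic imaginary which comes from $\C$.
\end{proof}

A nontrivial theory without models would refute conceptual completeness for an uninteresting reason. The next lemma shows that the large cardinals are needed even when completeness is assumed.

\begin{lemma}\label{ideal}
Let $\B$ be a $\kappa$-algebra of sets with a proper $\kappa$-complete ideal $I$ that meets every ultrafilter of $\B$. Let $H$ be the inclusion of
$$\B'=\{(b,b'): b\mathbin{\triangle}b'\in I\}$$
in $\B\times\B$. Then both algebras have enough models and $H^*$ is an equivalence, but $\overline{H}$ is not.
\end{lemma}

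\begin{proof}
Both are $\kappa$-algebras of sets. An ultrafilter of $\B'$ restricts along the diagonal to one of $\B$, so it contains $(e,e)$ for some $e\in I$. The two algebras coincide below $(e,e)$, so the ultrafilter has a unique extension to $\B\times\B$. Hence $H^*$ is an equivalence.

If $(1,0)$ were isomorphic to $\overline{H}X$, it would be the union of the objects making up $X$, and so it would belong to $\B'$. It does not, as $I$ is proper.
\end{proof}

We say that \emph{conceptual completeness holds} for a class of $\kappa$-coherent categories if, for every $H$ between members of the class, $\overline{H}$ is an equivalence whenever $H^*$ is.

\begin{thm}\label{cclevel}
For uncountable inaccessible $\kappa$, conceptual completeness holds for the $\kappa$-coherent categories of cardinality at most $\kappa$ if and only if $\kappa$ is weakly compact. The same is true for the subclass of those with enough models.
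\end{thm}

\begin{proof}
One direction is Proposition \ref{cc}. If $\kappa$ is not weakly compact, take a tree of height $\kappa$, with levels of size less than $\kappa$, which has no cofinal branch. Let $\B$ be the $\kappa$-algebra of subsets of the tree generated by the singletons and the upward cones. It has cardinality $\kappa$. Let $I$ be the ideal of sets of size less than $\kappa$. An ultrafilter disjoint from $I$ would contain a cone rooted at each level, and the roots would form a cofinal branch. So Lemma \ref{ideal} applies.
\end{proof}

\begin{thm}\label{global}
For uncountable inaccessible $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa$ is strongly compact;
\item $\ev:\overline{\C}\to\Ult(\Mod(\C),\Sets)$ is an equivalence for every small $\kappa$-coherent category $\C$;
\item conceptual completeness holds for all small $\kappa$-coherent categories.
\end{enumerate}
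In the second and third statements it is equivalent to consider only Boolean categories with enough models.
\end{thm}

\begin{proof}
The first statement implies the others by Theorem \ref{main} and Proposition \ref{cc}. The second, applied to the algebras $\B_\theta$, implies the first by Lemma \ref{first} and Theorem \ref{ketonen}. If $\kappa$ is not strongly compact, some proper $\kappa$-complete filter on a set extends to no ultrafilter. Lemma \ref{ideal}, applied to the power set and the dual ideal, then refutes the third statement.
\end{proof}

\subsection{Groupoids of models}

For classical finitary theories, Makkai \cite{makkai93} showed that it is enough to keep the isomorphisms between models, together with the ultraproducts. No large cardinal restores this in the infinitary case. The reason is the failure of Beth definability, and the example is that of Malitz \cite{malitz} and Gregory \cite{gregory}.

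\begin{proposition}
For uncountable inaccessible $\kappa$ there is an interpretation $H$ between classical theories, each with finitely many axioms, such that $H^*$ restricts to an equivalence between the groupoids of models, compatible with ultraproducts, while $\overline{H}$ is not an equivalence.
\end{proposition}

\begin{proof}
The first theory has two sorts and says that each is well-ordered. The second adds a relation $R$, and says that $R$ is an isomorphism between an initial segment of the first sort and one of the second, at least one of which is the whole sort. Every model of the first theory has a unique expansion to the second, and isomorphisms preserve it. So $H^*$ is an equivalence on groupoids. Like every reduct functor, it commutes with ultraproducts.

Every formula in the first language is equivalent to a disjunction of fewer than $\kappa$ formulas $\varphi\wedge\psi$, where $\varphi$ and $\psi$ each mention only one of the sorts. This follows by induction, using the distributive law and the inaccessibility of $\kappa$. There are only set many complete theories, so there are $\Lk$-equivalent ordinals $\alpha\neq\beta$. The structures $(\alpha,\alpha)$ and $(\alpha,\beta)$ are then $\Lk$-equivalent. But $R$ is a bijection between the sorts in the former and not in the latter. The sentence saying so is therefore not in the essential image of $\overline{H}$.
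\end{proof}

\subsection{Future work}

When $2^\lambda>\lambda^+$, Theorem \ref{level} leaves a gap between its two bounds. The lower bound uses only a long tower in the subsets of $\lambda$, so the exact strength of duality at $\lambda$ may depend on which towers exist. It would also be desirable to describe syntactically the ultrafunctors on the groupoid of models, which by the last proposition can express more than $\Lk$.

\end{document}
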